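\documentclass[reqno]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\pmb a}
\newcommand{\bb}{\pmb b}

\title{A short proof of Lapointe's relations for the $m$-symmetric Kostka coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lapointe extended the $(q,t)$-Kostka coefficients to the ring of $m$-symmetric functions and proved five relations among the new coefficients. We give a short, self-contained proof of these relations. The hard part of the original argument is a formula for the integral form of an $m$-symmetric Macdonald polynomial with one non-symmetric variable set to zero. We obtain this formula by subtracting a Hecke symmetrization in $N$ variables from the same symmetrization in $N+1$ variables. The method also gives Lapointe's raising operator formula.
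\end{abstract}

\maketitle

\section{Introduction}

The $(q,t)$-Kostka coefficients $K_{\mu\lambda}(q,t)$ record the Schur expansion of the integral form of a Macdonald polynomial after the substitution $X\mapsto X/(1-t)$ \cite{M}. By a theorem of Haiman \cite{H}, they lie in $\mathbb N[q,t]$. Lapointe \cite{L} extended them to the ring $R_m$ of functions symmetric in $x_{m+1},x_{m+2},\dots$ by means of the expansion
$$
\wp(J_\Lambda)=\sum_\Omega K_{\Omega\Lambda}(q,t)\,s_\Omega .
$$
Here $J_\Lambda$ is the integral form of an $m$-symmetric Macdonald polynomial, $\wp$ is a plethysm, and the $s_\Omega$ are the $m$-symmetric Schur functions. The polynomials $J_\Lambda$ were found independently by Goodberry \cite{G} and are studied further in \cite{CL,GO,OW}. Lapointe conjectured that $K_{\Omega\Lambda}(q,t)\in\mathbb N[q,t]$. The case $t=1$ is proved in \cite{LP}, and the conjecture will not concern us here.

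The main theorem of \cite{L}, stated in its Section~8, consists of five relations among the $K_{\Omega\Lambda}(q,t)$. They imply in particular that the classical coefficients occur among the new ones. We reprove all five in Theorem~\ref{main}. Most of the difficulty lies in the restriction formula
\begin{equation}\label{introres}
r\bigl(J_{(\ba,c;\lambda)}\bigr)=q^{c}\,t^{\#\{i\,|\,a_i<c\}}\,J_{(\ba;\lambda\cup c)},
\end{equation}
where $r:R_{m+1}\to R_m$ sets $x_{m+1}$ to zero. In the appendix of \cite{L}, the variable is set to zero directly in a symmetrized non-symmetric Macdonald polynomial. The entry $c$ is moved back and forth through a block of zeros and then into its sorted position. The rational functions that accumulate are matched with a quotient of hook products by an induction with several cases.

Our proof avoids this computation. Let $L_N$ be the Hecke algebra element that symmetrizes $x_{m+1}$ into $x_{m+2},\dots,x_N$. The element $L_{N+1}$ has only one more term than $L_N$, and at $x_{N+1}=0$ this term is $t^{N-m}r$. The restriction is therefore a difference of two symmetrizations. On the other hand, $L_NJ_{(\ba,c;\lambda)}$ is a multiple of $J_{(\ba;\lambda\cup c)}$, by a scalar of the form $(\alpha-\beta t^N)/(1-t)$. Formula \eqref{introres} follows by subtraction, for $c=0$ and $c>0$ alike. We then write $K_{\Omega\Lambda}(q,t)$ as a scalar product with a dual Schur function, and each of the five relations is obtained by moving one operator across that scalar product. No property of the $s_\Omega$ is needed beyond their definition.

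The subtraction is the step that we believe to be new. The other ingredients have precedents, although we prove them here. The symmetrization formula (Proposition~\ref{sym}) is classical when $m=0$ \cite{Mar}, and the shift of hooks in its proof appears in Goodberry's proof of integrality \cite{G}. Closely related results on the Hecke symmetrization of integral forms are given by Blasiak, Haiman, Morse, Pun and Seelinger \cite[\S7.4 and Proposition~7.8.6]{BHMPS} and, in terms of the Carlsson--Mellit lowering operator, by Orr and Bechtloff Weising \cite{OW}. Recovering the symmetric $J_\lambda$ by setting variables to zero goes back to Knop \cite{K1}, whose composition Kostka functions satisfy an analog of the fifth relation \cite[\S11]{K2}. Our treatment of the dual Schur functions condenses arguments of \cite{L} and \cite{LP}.

Section~\ref{secE} recalls the classical facts that we use on Hecke algebras and non-symmetric Macdonald polynomials, and Section~\ref{secR} sets up the ring $R_m$. Formula \eqref{introres} is proved in Section~\ref{secJ}. The dual Schur functions are treated in Section~\ref{secS}, and the five relations are derived in Section~\ref{secK}. Finally, Section~\ref{secPsi}, which is not needed for these relations, deduces the other theorem of \cite{L}, on a raising operator, from the same symmetrization formula.

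\section{Non-symmetric Macdonald polynomials}\label{secE}

We work over $\mathbb Q(q,t)$ with the conventions of \cite{L,Mar}. Let $K_{i,i+1}$ exchange $x_i$ and $x_{i+1}$. The operators
$$
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,(K_{i,i+1}-1)
$$
satisfy the braid relations and $(T_i-t)(T_i+1)=0$. We have $T_if=tf$ exactly when $f$ is symmetric in $x_i$ and $x_{i+1}$, and $T_i$ commutes with multiplication by such an $f$. For a permutation $w$, let $T_w$ be the product of the $T_i$ along a reduced word of $w$.

Let $\cS_{m+1,N}=\sum_w T_w$, summed over the permutations of $\{m+1,\dots,N\}$. For $m<i<N$ we have $T_i\cS_{m+1,N}=\cS_{m+1,N}T_i=t\,\cS_{m+1,N}$. Decomposing the symmetric group into cosets gives, for $N>m$,
\begin{align}
\cS_{m+1,N}&=L_N\,\cS_{m+2,N},\qquad\text{where}\quad L_N=\sum_{k=m+1}^{N}T_{k-1}\cdots T_{m+1},\label{coset1}\\
\cS_{m+1,N}&=\cS_{m+1,N-1}\sum_{k=m+1}^{N}T_{N-1}\cdots T_k=\Bigl(\sum_{k=m+1}^{N}T_k\cdots T_{N-1}\Bigr)\cS_{m+1,N-1}.\label{coset2}
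\end{align}
Empty products are equal to $1$.

Define $\rho_kf=f(x_1,\dots,x_{k-1},0,x_k,x_{k+1},\dots)$. This operator commutes with $T_i$ for $i<k-1$. The fraction in $T_k$ equals $t$ when $x_{k+1}=0$, so $\rho_{k+1}T_k=t\rho_k$. Iterating,
\begin{equation}\label{rho}
\rho_n\,T_{n-1}\cdots T_k=t^{n-k}\rho_k\qquad(k\le n).
\end{equation}

For a composition $\eta\in\mathbb Z_{\ge0}^N$, let $\eta^+$ be its weakly decreasing rearrangement, let $s_i\eta$ be $\eta$ with $\eta_i$ and $\eta_{i+1}$ exchanged, and put
$$
\Inv(\eta)=\#\{i<j\,|\,\eta_i<\eta_j\}.
$$
The diagram of $\eta$ is the Young diagram of $\eta^+$, in English notation and with $N$ possibly empty rows, in which a circle labelled $i$ is appended to a row of length $\eta_i$ for each $i$. Among rows of equal length, the labels increase downwards. If the $i$-circle is in row $r_\eta(i)$, we set
$$
\bar\eta_i=q^{\eta_i}t^{1-r_\eta(i)}.
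$$
When $\eta_i\ne\eta_{i+1}$, passing to $s_i\eta$ exchanges the labels $i$ and $i+1$, and hence exchanges $\bar\eta_i$ and $\bar\eta_{i+1}$.

Let $\omega f=f(qx_N,x_1,\dots,x_{N-1})$ and $Y_i=t^{i-N}T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}$. The non-symmetric Macdonald polynomial $E_\eta(x_1,\dots,x_N)$ is the unique polynomial that satisfies $Y_iE_\eta=\bar\eta_iE_\eta$ for all $i$ and in which $x^\eta$ has coefficient $1$ \cite{Che}. It is homogeneous. Write $\eta_{(k)}$ for $\eta$ with its $k$-th entry deleted. The proof of Theorem~\ref{main} uses only two further facts about $E_\eta$, both classical (see \cite[\S3]{Mar}):
\begin{equation}\label{E1}
\rho_NE_\eta=\delta_{\eta_N,0}\,E_{\eta_{(N)}},
\end{equation}
\begin{equation}\label{E2}
T_iE_\eta=
\begin{cases}
tE_\eta&\text{if }\eta_i=\eta_{i+1},\\[2pt]
\dfrac{t-1}{1-\bar\eta_{i+1}/\bar\eta_i}\,E_\eta+tE_{s_i\eta}&\text{if }\eta_i<\eta_{i+1}.
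\end{cases}
\end{equation}

The following variant of the first lemma in the appendix of \cite{L} will give stability in the number of variables.

\begin{lemma}\label{zero}
If $\eta_k\le\eta_{k+1}\le\dots\le\eta_N$, then $\rho_kE_\eta=\delta_{\eta_k,0}\,E_{\eta_{(k)}}$.
\end{lemma}

\begin{proof}
We use descending induction on $k$, starting from \eqref{E1}. Let $k<N$. If $\eta_k<\eta_{k+1}$, then $\rho_{k+1}E_\eta=0$ by induction. In both cases of \eqref{E2} we therefore get
$$
t\rho_kE_\eta=\rho_{k+1}T_kE_\eta=t\rho_{k+1}E_{s_k\eta},
$$
and the induction hypothesis applies to $s_k\eta$.
\end{proof}

\section{The ring of $m$-symmetric functions}\label{secR}

Let $R_m$ be the ring of power series of bounded degree in $x_1,x_2,\dots$ that are symmetric in $x_{m+1},x_{m+2},\dots$. Let $\mathbf\Lambda=R_0$ be the ring of symmetric functions in the whole alphabet $X=x_1+x_2+\cdots$. The power sums of $X$ differ from those of $x_{m+1}+x_{m+2}+\cdots$ by polynomials in $x_1,\dots,x_m$, so
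\begin{equation}\label{tensor}
R_m=\mathbb Q(q,t)[x_1,\dots,x_m]\otimes\mathbf\Lambda .
\end{equation}
The plethysm $\wp$ is the algebra map that fixes the first factor and sends the power sum $p_k[X]$ to $p_k[X]/(1-t^k)$. Let $\iota:R_m\to R_{m+1}$ be the inclusion, and let $r=\rho_{m+1}:R_{m+1}\to R_m$ be the restriction. The maps $\iota$, $r$ and $T_1,\dots,T_{m-1}$ act only on the first factor of \eqref{tensor}. Hence they commute with $\wp$.

An $m$-partition is a pair $\Lambda=(\ba;\lambda)$ with $\ba\in\mathbb Z_{\ge0}^m$ and $\lambda$ a partition. A second $m$-partition will be written $\Omega=(\bb;\mu)$. We set $\ell(\Lambda)=m+\ell(\lambda)$ and $s_i\Lambda=(s_i\ba;\lambda)$, and we call $\Lambda$ dominant if $\ba=\ba^+$. We write $\lambda\cup c$ for $\lambda$ with a part $c$ inserted, where $\lambda\cup0=\lambda$, and $\lambda\setminus c$ for $\lambda$ with a part $c$ removed.

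The diagram of $\Lambda$ is that of the composition $(\ba,\lambda)$ with the circles of label greater than $m$ erased. Rows without a circle are called symmetric. Among rows of a given length, the symmetric ones are the lowest.

The arm $a(s)$ of a cell $s$ is the number of cells to its right, plus one if its row ends with a circle. The leg $\ell(s)$ is the number of cells below $s$, plus, if its row ends with the $i$-circle, the number of circles in its column with label less than $i$. Circles do not count as cells. We put
$$
c_\Lambda=\prod_{s\in\Lambda}\bigl(1-q^{a(s)}t^{\ell(s)+1}\bigr),
$$
and $c_\eta=c_{(\eta;\emptyset)}$ for a composition $\eta$.

\section{$m$-symmetric Macdonald polynomials}\label{secJ}

For $N\ge\ell(\Lambda)$, let $\gamma\in\mathbb Z_{\ge0}^{N-m}$ be the weakly increasing rearrangement of $\lambda$ padded with zeros, and let $\eta_{\Lambda,N}=(\ba,\gamma)$. For $k\ge0$, let $n_k$ be the multiplicity of $k$ in $\gamma$. Write $[n]_t=(1-t^n)/(1-t)$ and $[n]_t!=[1]_t\cdots[n]_t$. Following \cite{L}, we define
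$$
J_\Lambda^{(N)}=\frac{c_\Lambda}{u_{\Lambda,N}}\,\cS_{m+1,N}\,E_{\eta_{\Lambda,N}},
\qquad
u_{\Lambda,N}=t^{\binom{N-m}{2}}\prod_{k\ge0}[n_k]_{t^{-1}}!=t^{\Inv(\gamma)}\prod_{k\ge0}[n_k]_t!\,.
$$

\begin{lemma}\label{stable}
If $N>\ell(\Lambda)$, then $\rho_NJ_\Lambda^{(N)}=J_\Lambda^{(N-1)}$. If $N=\ell(\Lambda)>m$, then $\rho_NJ_\Lambda^{(N)}=0$.
\end{lemma}

\begin{proof}
By \eqref{coset2} and \eqref{rho}, we have $\rho_N\cS_{m+1,N}=\cS_{m+1,N-1}\sum_{k=m+1}^Nt^{N-k}\rho_k$. By Lemma~\ref{zero}, $\rho_kE_{\eta_{\Lambda,N}}$ equals $E_{\eta_{\Lambda,N-1}}$ for $m<k\le m+n_0$ and vanishes for larger $k$. If $n_0=0$, no term is left. Otherwise the coefficients add up to $t^{\ell(\lambda)}[n_0]_t=u_{\Lambda,N}/u_{\Lambda,N-1}$.
\end{proof}

The $J_\Lambda^{(N)}$ are thus the truncations of a single element $J_\Lambda\in R_m$. This is the integral form of the $m$-symmetric Macdonald polynomial.

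We rescale the non-symmetric Macdonald polynomials as
$$
F_\eta=t^{-\Inv(\eta)}\,c_\eta\,E_\eta .
$$
Up to a factor depending only on $\eta^+$, this is the usual normalization by the value at $(1,t,\dots,t^{N-1})$; compare \cite[Lemma~2.1 and \S3]{Mar}.

\begin{lemma}\label{swap}
The difference $F_\eta-F_{s_i\eta}$ lies in the image of $T_i-t$.
\end{lemma}

\begin{proof}
We may assume that $\eta_i>\eta_{i+1}$. Put $A=\bar\eta_i/\bar\eta_{i+1}$. Exchanging the labels $i$ and $i+1$ affects only the cell in the row of the $i$-circle and the column of the $(i+1)$-circle, whose leg grows by one. In the diagram of $\eta$, this cell has arm $\eta_i-\eta_{i+1}$, and its leg is the number of rows strictly between the two circles. Its factor therefore changes from $1-A$ to $1-tA$. Now \eqref{E2}, applied to $s_i\eta$, gives
$$
(T_i-t)E_{s_i\eta}=tE_\eta-\frac{1-tA}{1-A}\,E_{s_i\eta}=tE_\eta-\frac{c_{s_i\eta}}{c_\eta}\,E_{s_i\eta}.
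$$
Multiply by $t^{-\Inv(\eta)-1}c_\eta$ and use $\Inv(s_i\eta)=\Inv(\eta)+1$.
\end{proof}

We can now remove the need to sort the last $N-m$ entries. Let
$$
d(\Lambda)=\Inv(\ba)+\#\{(i,j)\,|\,a_i<\lambda_j\}.
$$

\begin{proposition}\label{sym}
If $\eta$ is obtained from $\eta_{\Lambda,N}$ by any permutation of its last $N-m$ entries, then
\begin{equation}\label{eqsym}
J_\Lambda^{(N)}=t^{d(\Lambda)}\Bigl(\prod_{i=m+1}^N\frac{1-t}{1-t^N\bar\eta_i}\Bigr)\,\cS_{m+1,N}\,F_\eta .
\end{equation}
\end{proposition}

\begin{proof}
For $m<i<N$, the right-hand side is unchanged when $\eta$ is replaced by $s_i\eta$. Indeed, the factors of the product are only permuted, and $\cS_{m+1,N}F_\eta$ is unchanged by Lemma~\ref{swap} because $\cS_{m+1,N}(T_i-t)=0$. So we may take $\eta=\eta_{\Lambda,N}$.

Add $n_0$ empty symmetric rows to the diagram of $\Lambda$. The diagram of $\eta$ is then obtained by appending the circles $m+1,\dots,N$ to the symmetric rows. This does not affect the arms and legs in the other rows. For a symmetric row $v$ of length $k$, and for $0\le j\le k$, put
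$$
\theta(v,j)=1-q^{k-j}\,t^{1+\#\{\text{rows below $v$ of length at least $j$}\}}.
$$
The cell $(v,j)$ contributes $\theta(v,j)$ to $c_\Lambda$, and it contributes $\theta(v,j-1)$ to $c_\eta$. To see the latter, note that the new circle adds one to the arm. Moreover, since $\gamma$ is increasing, every shorter row carries a smaller label, so all rows of length $j-1$ now count in the leg.

Row $v$ therefore contributes $\theta(v,0)/\theta(v,k)$ to $c_\eta/c_\Lambda$. If it receives the $i$-circle, then $\theta(v,0)=1-q^kt^{1+N-v}=1-t^N\bar\eta_i$. As $v$ runs over the symmetric rows of length $k$, the factor $\theta(v,k)$ runs over $1-t,\dots,1-t^{n_k}$. Hence
$$
\frac{c_\Lambda}{\prod_{k\ge0}[n_k]_t!}=c_\eta\prod_{i=m+1}^N\frac{1-t}{1-t^N\bar\eta_i}.
$$
Since $\Inv(\eta)=d(\Lambda)+\Inv(\gamma)$, formula \eqref{eqsym} is now the definition of $J_\Lambda^{(N)}$.
\end{proof}

The restriction formula follows by comparing two consecutive values of $N$.

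\begin{proposition}\label{res}
For $\ba\in\mathbb Z_{\ge0}^m$, $c\ge0$ and any partition $\lambda$,
$$
r\bigl(J_{(\ba,c;\lambda)}\bigr)=z\,J_{(\ba;\lambda\cup c)},\qquad\text{where}\quad z=q^c\,t^{\#\{i\,|\,a_i<c\}}.
$$
\end{proposition}

\begin{proof}
Put $\Gamma=(\ba,c;\lambda)$, $\Lambda=(\ba;\lambda\cup c)$ and $e=\#\{j\,|\,\lambda_j>c\}$, so that $d(\Gamma)=d(\Lambda)+e$. Let $N\ge\ell(\Gamma)$ and $\eta=\eta_{\Gamma,N}$. The $(m+1)$-circle of $\eta$ lies in row $1+\#\{i\,|\,a_i\ge c\}+e$, so $\bar\eta_{m+1}=t^{-m-e}z$. Proposition~\ref{sym} applies to both $\Gamma$ and $\Lambda$ with this same $\eta$. Together with \eqref{coset1}, it gives
\begin{equation}\label{LJ}
L_N\,J_\Gamma^{(N)}=t^e\,\frac{1-t^N\bar\eta_{m+1}}{1-t}\,J_\Lambda^{(N)}=\frac{t^e-t^{N-m}z}{1-t}\,J_\Lambda^{(N)}.
\end{equation}
On the other hand, $L_{N+1}=L_N+T_N\cdots T_{m+1}$, so \eqref{rho} gives
$$
t^{N-m}\rho_{m+1}=\rho_{N+1}L_{N+1}-L_N\,\rho_{N+1}.
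$$
Apply this identity to $J_\Gamma^{(N+1)}$. By Lemma~\ref{stable} and \eqref{LJ}, used for $N+1$ and for $N$,
$$
t^{N-m}\rho_{m+1}J_\Gamma^{(N+1)}=\Bigl(\frac{t^e-t^{N+1-m}z}{1-t}-\frac{t^e-t^{N-m}z}{1-t}\Bigr)J_\Lambda^{(N)}=t^{N-m}z\,J_\Lambda^{(N)}.
$$
Thus $r(J_\Gamma)$ and $zJ_\Lambda$ agree in $N$ variables for all large $N$.
\end{proof}

\begin{example}
Take $m=0$, $c=1$ and $\lambda=\emptyset$. Then $J_{(1;\emptyset)}=(1-q)x_1+q(1-t)p_1$. Since $L_Nx_1=p_1$ and $L_Np_1=[N]_t\,p_1$, we find $L_NJ^{(N)}_{(1;\emptyset)}=(1-qt^N)p_1$, as predicted by \eqref{LJ}. The restriction of $J_{(1;\emptyset)}$ is $q(1-t)p_1$, which is $q$ times the symmetric integral form $J_{(1)}$.
\end{example}

We need three more properties of $J_\Lambda$.

\begin{proposition}\label{Jprop}
The following hold, with $1\le i<m$ in {\rm(b)} and {\rm(c)}.
\begin{enumerate}
\item[(a)] $\iota(J_{(\ba;\emptyset)})=J_{(\ba,0;\emptyset)}$.
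\item[(b)] If $a_i=a_{i+1}$, then $T_iJ_\Lambda=tJ_\Lambda$.
\item[(c)] If $a_i>a_{i+1}$, then $(T_i+1)(tJ_\Lambda-J_{s_i\Lambda})=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{E2}, the operator $\cS_{m+1,N}$ multiplies $E_{(\ba,0^{N-m})}$ by $[N-m]_t!=u_{(\ba;\emptyset),N}$. Hence $J^{(N)}_{(\ba;\emptyset)}=c_{\ba}E_{(\ba,0^{N-m})}$. This gives (a), since appending a zero to $\ba$ changes no arm or leg.

For $i<m$, the operator $T_i$ commutes with $\cS_{m+1,N}$, so (b) follows from \eqref{E2}. In (c), we have $d(s_i\Lambda)=d(\Lambda)+1$. By \eqref{eqsym}, $tJ^{(N)}_\Lambda-J^{(N)}_{s_i\Lambda}$ is then a scalar multiple of $\cS_{m+1,N}(F_\eta-F_{s_i\eta})$, where $\eta=\eta_{\Lambda,N}$. By Lemma~\ref{swap} and the quadratic relation, $T_i+1$ annihilates it.
\end{proof}

\section{The dual $m$-symmetric Schur functions}\label{secS}

Two families in $R_m$ enter the definition of the Kostka coefficients. For a dominant $\Omega=(\bb;\mu)$, let $\nu=(\bb,\mu)^+$ and put
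$$
k_\Omega=x^{\bb}s_\mu[X],\qquad s^*_\Omega=\det\bigl(h_{\nu_v-v+j}[X_v]\bigr)_{1\le v,j\le\ell(\nu)}.
$$
Here $\ell(\nu)$ counts the non-zero parts of $\nu$, the $h_n$ are the complete symmetric functions, and $X_v$ is $X$ plus the sum of those $x_e$ whose $e$-circle lies weakly above row $v$ in the diagram of $\Omega$. For a general $\Omega$, let $w_{\bb}$ be the shortest permutation taking $\bb^+$ to $\bb$, and put
$$
k_\Omega=T_{w_{\bb}}\,k_{(\bb^+;\mu)},\qquad s^*_\Omega=T_{w_{\bb}}\,s^*_{(\bb^+;\mu)}.
$$
Thus $k_\Omega=H_{\bb}\,s_\mu[X]$, where $H_{\bb}=T_{w_{\bb}}x^{\bb^+}$ is the non-symmetric Hall--Littlewood polynomial. The $s^*_\Omega$ are the dual $m$-symmetric Schur functions of \cite{L}. The two families can be treated together.

\begin{proposition}\label{Sprop}
Let $f$ stand for either $k$ or $s^*$.
\begin{enumerate}
\item[(a)] $T_if_\Omega=f_{s_i\Omega}$ if $b_i>b_{i+1}$, and $T_if_\Omega=tf_\Omega$ if $b_i=b_{i+1}$.
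\item[(b)] $\iota(f_\Omega)=f_{(\bb,0;\mu)}$.
\item[(c)] For $c\ge0$, we have $r(k_{(\bb,c;\mu)})=\delta_{c,0}\,k_{(\bb;\mu)}$ and $r(s^*_{(\bb,c;\mu)})=t^{\#\{i\,|\,b_i<c\}}\,s^*_{(\bb;\mu\cup c)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The permutation $w=w_{\bb}$ keeps equal entries in order and has length $\Inv(\bb)$. If $b_i>b_{i+1}$, then $w_{s_i\bb}=s_iw$ is longer than $w$, which gives the first claim. If $b_i=b_{i+1}$, these two entries come from adjacent positions $e,e+1$ of $\bb^+$. Then $s_iw=ws_e$ is longer than $w$, so $T_iT_w=T_wT_e$.

It thus suffices to show that $f_\Omega$ is symmetric in $x_e,x_{e+1}$ when $\Omega$ is dominant and $b_e=b_{e+1}$. This is clear for $k_\Omega$, and also for $s^*_\Omega$ if $b_e=0$. Otherwise, the circles $e$ and $e+1$ lie in rows $v$ and $v+1$ of equal positive length, and $X_v$ is the only alphabet that is not symmetric in $x_e,x_{e+1}$. We have
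$$
h_n[X_{v+1}]=h_n[X_v]+x_{e+1}h_{n-1}[X_{v+1}].
$$
Adding $x_{e+1}$ times row $v+1$ of the determinant to row $v$ therefore replaces $X_v$ by $X_{v+1}$, and the symmetry follows.

(b) Appending a zero to $\bb$ changes neither $w_{\bb}$, nor the monomial, nor the determinant.

(c) By (a), $f_{(\bb,c;\mu)}=T_{w_{\bb}}f_{(\bb^+,c;\mu)}$. Since $T_{w_{\bb}}$ commutes with $r$, we may assume that $\bb=\bb^+$. Let $n=1+\#\{i\,|\,b_i\ge c\}$, and let $\Omega'$ be the dominant $(m+1)$-partition obtained from $(\bb;\mu)$ by inserting $c$ into $\bb$ at position $n$. By (a) and \eqref{rho},
$$
r(f_{(\bb,c;\mu)})=\rho_{m+1}T_m\cdots T_nf_{\Omega'}=t^{\#\{i\,|\,b_i<c\}}\,\rho_nf_{\Omega'}.
$$
The operator $\rho_n$ fixes $\mathbf\Lambda$. It annihilates $k_{\Omega'}$ unless $c=0$, in which case $n=m+1$ and the result is $k_{(\bb;\mu)}$. In the determinant $s^*_{\Omega'}$, its effect is to erase the $n$-circle and lower the larger labels by one. The $n$-circle is the lowest circle in the rows of length $c$, so what remains is the diagram of $(\bb;\mu\cup c)$.
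\end{proof}

The next lemma serves only to justify the definitions that follow it. Its tableau argument is that of \cite[\S6]{LP}.

\begin{lemma}\label{basis}
Both $\{k_\Omega\}$ and $\{s^*_\Omega\}$ are bases of $R_m$.
\end{lemma}

\begin{proof}
The $H_{\bb}$ are homogeneous, have coefficients in $\mathbb Z[t]$, and reduce to $x^{\bb}$ at $t=1$. By \eqref{tensor}, the $k_\Omega$ form a basis. It remains to show that $s^*_\Omega-k_\Omega$ has degree less than $|\bb|$ in the first factor of \eqref{tensor}. The $T_i$ preserve that degree, so we may take $\Omega$ dominant.

By the flagged Jacobi--Trudi identity \cite{W}, if $1\le\phi_1\le\phi_2\le\cdots$, then $\det(h_{\nu_v-v+j}(y_1,\dots,y_{\phi_v}))$ is the generating function of the semistandard tableaux of shape $\nu$ whose entries in row $v$ are at most $\phi_v$. Regard $X$ as an independent alphabet of letters smaller than $x_1<\dots<x_m$. Then $s^*_\Omega$ enumerates the tableaux of shape $\nu$ in which each $x_e$ occurs only weakly below the row of the $e$-circle.

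Such rows have length at most $b_e$, so $x_e$ occurs at most $b_e$ times. Degree $|\bb|$ is reached only if each $x_e$ occurs in all of the first $b_e$ columns. In that case the letters of $X$ fill the shape $\mu$, and $x_e$ occupies row $\mu'_j+e$ of column $j\le b_e$, where $\mu'$ is the conjugate of $\mu$. Conversely, this rule extends any tableau of shape $\mu$ in $X$ to an allowed tableau, because the $e$-circle lies in row $\mu'_{b_e+1}+e$. The top-degree part of $s^*_\Omega$ is therefore $x^{\bb}s_\mu[X]$.
\end{proof}

Define a symmetric bilinear form on $R_m$ by $\langle k_\Lambda,k_\Omega\rangle_m=\delta_{\Lambda\Omega}\,t^{\Inv(\ba)}$. The $m$-symmetric Schur functions $s_\Lambda$ are defined by $\langle s_\Lambda,s^*_\Omega\rangle_m=\delta_{\Lambda\Omega}\,t^{\Inv(\ba)}$.

\begin{lemma}\label{adj}
For $i<m$, the operator $T_i$ is self-adjoint on $R_m$. Moreover, $\langle\iota f,g\rangle_{m+1}=\langle f,rg\rangle_m$ for $f\in R_m$ and $g\in R_{m+1}$.
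\end{lemma}

\begin{proof}
If $a_i=a_{i+1}$, then $k_\Lambda$ is an eigenvector of $T_i$. If $a_i>a_{i+1}$, then $T_ik_\Lambda=k_{s_i\Lambda}$ and $T_ik_{s_i\Lambda}=(t-1)k_{s_i\Lambda}+tk_\Lambda$, so that
$$
\langle T_ik_\Lambda,k_{s_i\Lambda}\rangle_m=t^{\Inv(\ba)+1}=\langle k_\Lambda,T_ik_{s_i\Lambda}\rangle_m .
$$
All other off-diagonal pairings vanish, which proves the first claim. On the basis $\{k_\Lambda\}$, the second claim follows from Proposition~\ref{Sprop}(b),(c) and $\Inv(\ba,0)=\Inv(\ba)$.
\end{proof}

\section{Relations on the coefficients $K_{\Omega\Lambda}(q,t)$}\label{secK}

The coefficient $K_{\Omega\Lambda}=K_{\Omega\Lambda}(q,t)$ of $s_\Omega$ in $\wp(J_\Lambda)$ is, by duality,
\begin{equation}\label{K}
K_{\Omega\Lambda}=t^{-\Inv(\bb)}\,\langle\wp J_\Lambda,\,s^*_\Omega\rangle_m .
\end{equation}

\begin{theorem}[Lapointe \cite{L}]\label{main}
Let $\Lambda=(\ba;\lambda)$ and $\Omega=(\bb;\mu)$ be $m$-partitions.
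\begin{enumerate}
\item For every part $\lambda_j$ of $\lambda$,
$$
q^{\lambda_j}\,t^{\#\{i\,|\,a_i<\lambda_j\}}\,K_{\Omega\Lambda}=K_{(\bb,0;\mu),\,(\ba,\lambda_j;\lambda\setminus\lambda_j)} .
$$
\item $K_{\Omega\Lambda}=K_{(\bb,0;\mu),\,(\ba,0;\lambda)}$.
\item For every part $\mu_j$ of $\mu$,
$$
K_{\Omega,\,(\ba;\emptyset)}=K_{(\bb,\mu_j;\mu\setminus\mu_j),\,(\ba,0;\emptyset)} .
$$
\item If $a_i=a_{i+1}$, then $K_{\Omega\Lambda}=K_{s_i\Omega,\,\Lambda}$.
\item If $b_i=b_{i+1}$ and $a_i>a_{i+1}$, then $t\,K_{\Omega\Lambda}=K_{\Omega,\,s_i\Lambda}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout we use \eqref{K}, Lemma~\ref{adj}, Proposition~\ref{Sprop}, and the fact that $\wp$ commutes with $\iota$, $r$ and $T_i$.

For (1) and (2), let $\Gamma=(\ba,\lambda_j;\lambda\setminus\lambda_j)$ and $\Gamma=(\ba,0;\lambda)$ respectively. Then
$$
K_{(\bb,0;\mu),\,\Gamma}=t^{-\Inv(\bb)}\langle\wp J_\Gamma,\,\iota s^*_\Omega\rangle_{m+1}=t^{-\Inv(\bb)}\langle\wp(rJ_\Gamma),\,s^*_\Omega\rangle_m ,
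$$
and both relations follow from Proposition~\ref{res}.

For (3), let $\Delta=(\bb,\mu_j;\mu\setminus\mu_j)$. Since $\Inv(\bb,\mu_j)=\Inv(\bb)+\#\{i\,|\,b_i<\mu_j\}$, Proposition~\ref{Jprop}(a) gives
$$
K_{\Delta,\,(\ba,0;\emptyset)}=t^{-\Inv(\bb,\mu_j)}\langle\wp J_{(\ba;\emptyset)},\,rs^*_\Delta\rangle_m=t^{-\Inv(\bb)}\langle\wp J_{(\ba;\emptyset)},\,s^*_\Omega\rangle_m=K_{\Omega,\,(\ba;\emptyset)}.
$$

For (4), we may assume that $b_i>b_{i+1}$. By Proposition~\ref{Jprop}(b),
$$
K_{s_i\Omega,\,\Lambda}=t^{-\Inv(\bb)-1}\langle\wp J_\Lambda,\,T_is^*_\Omega\rangle_m=t^{-\Inv(\bb)-1}\langle\wp(T_iJ_\Lambda),\,s^*_\Omega\rangle_m=K_{\Omega\Lambda}.
$$

For (5), the self-adjoint operator $T_i$ acts by $t$ on $s^*_\Omega$. By Proposition~\ref{Jprop}(c), it acts by $-1$ on $\wp(tJ_\Lambda-J_{s_i\Lambda})$. These two elements are therefore orthogonal, which is the claim.
\end{proof}

When $m=0$, the functions $J_\Lambda$ and $s_\Omega$ are the usual integral forms and Schur functions. Applying (2) repeatedly gives the following consequence.

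\begin{corollary}
The coefficient $K_{(0^m;\mu),\,(0^m;\lambda)}$ is the usual $(q,t)$-Kostka coefficient $K_{\mu\lambda}(q,t)$.
\end{corollary}

\section{The raising operator}\label{secPsi}

This section needs one more classical formula. Let $\Phi_q=t^{1-N}T_{N-1}\cdots T_1x_1$. Then (see \cite{BF} and \cite[\S3]{Mar})
\begin{equation}\label{E3}
\Phi_qE_\eta=t^{r_\eta(1)-N}E_{(\eta_2,\dots,\eta_N,\eta_1+1)}.
\end{equation}
For $1\le m\le N$, put $\Psi_N=(1-t)\bigl(\sum_{k=m}^NT_k\cdots T_{N-1}\bigr)\Phi_q$.

\begin{theorem}[Lapointe \cite{L}]
Let $\Lambda^\square=(a_2,\dots,a_m;\lambda\cup(a_1+1))$. In $N$ variables,
$$
\Psi_NJ_\Lambda=t^{-\#\{2\le j\le m\,|\,a_j\le a_1\}}\,J_{\Lambda^\square}.
$$
\end{theorem}

\begin{proof}
If $N<\ell(\Lambda)=\ell(\Lambda^\square)$, both sides vanish by Lemma~\ref{stable}, so let $N\ge\ell(\Lambda)$. The braid relations give $\Phi_qT_i=T_{i-1}\Phi_q$ for $1<i<N$. By \eqref{coset2}, it follows that $\Psi_N\cS_{m+1,N}=(1-t)\cS_{m,N}\Phi_q$.

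Let $\eta=\eta_{\Lambda,N}$, $\zeta=(\eta_2,\dots,\eta_N,\eta_1+1)$ and $v=r_\eta(1)$. The diagram of $\zeta$ is obtained from that of $\eta$ by turning the $1$-circle into a cell, lowering the other labels by one, and appending the $N$-circle to row $v$. Hence
$$
\bar\zeta=(\bar\eta_2,\dots,\bar\eta_N,q\bar\eta_1)\qquad\text{and}\qquad\Inv(\zeta)=\Inv(\eta)+(N-v)-(v-1).
$$
Arms and legs outside row $v$ do not change. Those in row $v$ move one cell to the right, and the first cell acquires the factor $1-t^N\bar\zeta_N$. Thus $c_\zeta=(1-t^N\bar\zeta_N)c_\eta$, as in \cite[Lemma~2.1]{Mar}, and \eqref{E3} becomes
$$
\Phi_qF_\eta=\frac{t^{1-v}}{1-t^N\bar\zeta_N}\,F_\zeta .
$$
Applying Proposition~\ref{sym} to $\Lambda$ with $\eta$, and to $\Lambda^\square$ with $\zeta$, we obtain
$$
\Psi_NJ^{(N)}_\Lambda=t^{1-v+d(\Lambda)-d(\Lambda^\square)}\,J^{(N)}_{\Lambda^\square}.
$$
Since $v-1$ is the number of entries of $(\ba,\lambda)$ larger than $a_1$, we have $d(\Lambda)-d(\Lambda^\square)=v-1-\#\{2\le j\le m\,|\,a_j\le a_1\}$. This completes the proof.
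\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} T.~H. Baker and P.~J. Forrester, \emph{A $q$-analogue of the type $A$ Dunkl operator and integral kernel}, Int. Math. Res. Not. (1997), 667--686.

\bibitem{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun and G.~H. Seelinger, \emph{Flagged LLT polynomials, nonsymmetric plethysm, and nonsymmetric Macdonald polynomials}, arXiv:2506.09015.

\bibitem{Che} I. Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Int. Math. Res. Not. (1995), 483--515.

\bibitem{CL} M. Concha and L. Lapointe, \emph{The $m$-symmetric Macdonald polynomials}, arXiv:2311.12625.

\bibitem{G} B. Goodberry, \emph{Type A partially-symmetric Macdonald polynomials}, arXiv:2311.12216.

\bibitem{GO} B. Goodberry and D. Orr, \emph{A geometric realization of partially-symmetric Macdonald polynomials}, arXiv:2312.11657.

\bibitem{H} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

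\bibitem{K1} F. Knop, \emph{Integrality of two variable Kostka functions}, J. Reine Angew. Math. \textbf{482} (1997), 177--189.

\bibitem{K2} F. Knop, \emph{Composition Kostka functions}, arXiv:math/0403072.

\bibitem{L} L. Lapointe, \emph{$m$-Symmetric functions, non-symmetric Macdonald polynomials and positivity conjectures}, arXiv:2206.05177.

\bibitem{LP} L. Lapointe and L. Pena, \emph{A proof of the $m$-symmetric Macdonald positivity at $t=1$}, arXiv:2608.10223.

\bibitem{M} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mar} D. Marshall, \emph{Symmetric and nonsymmetric Macdonald polynomials}, Ann. Comb. \textbf{3} (1999), 385--415; arXiv:math/9812080.

\bibitem{OW} D. Orr and M. Bechtloff Weising, \emph{Stable-limit partially symmetric Macdonald functions and parabolic flag Hilbert schemes}, arXiv:2410.13642.

\bibitem{W} M.~L. Wachs, \emph{Flagged Schur functions, Schubert polynomials, and symmetrizing operators}, J. Combin. Theory Ser. A \textbf{40} (1985), 276--289.

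\end{thebibliography}

\end{document}
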